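\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\hL}{\hat L}
\newcommand{\ve}{\varepsilon}
\newcommand{\G}{{\cal G}}
\newcommand{\I}{{\cal I}}

\begin{document}

\title{Black hole binary remnants from infinite separation:\\
The radiative drift of the spin tilts beyond 2PN order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Formulas for the mass and spin of a merger remnant are calibrated a few orbits
before merger. They are carried to large separations by assuming that radiation
shortens the orbital angular momentum $\vec L$ without changing its angles to the
spins. These angles do drift, and for comparable masses the drift has been known
only through second post-Newtonian (2PN) order. We derive the 2.5PN term and the
3PN tail term for quasicircular binaries with any mass ratio and any spins. Our
method is a sum rule over the precession sidebands of the waveform. It gives an
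effect quadratic in the spins from multipole moments linear in the spins. In the
test-mass limit both new terms agree exactly with Kerr perturbation theory. We
integrate the drift in closed form and obtain a correction, with no free
parameters, that refers remnant formulas to infinite separation. For the
equal-mass formula of Lousto and Zlochower it moves the leading in-plane
coefficient of the squared final spin from $0.840$ to about $0.81$, five times the
quoted fit error. For in-plane spins of $0.8$ the final spin drops by
$3\times10^{-3}$, which exceeds the error of current surrogate models. The
previously known terms alone overestimate this shift by about $40\%$.
\end{abstract}

\maketitle

\section{Introduction and motivations}\label{sec:intro}

Numerical relativity follows a black-hole binary (BHB) through its last orbits,
whereas astrophysical models supply the spins at much larger separations. A
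formula for the merger remnant has to connect the two. Lousto and
Zlochower~\cite{LZ} made this connection by observing that the angle between the
total spin $\vec S$ and the orbital angular momentum $\vec L$ stayed within about
$2^\circ$ in their equal-mass simulations. They treated the angle as a constant
and fitted a spin expansion of the type introduced in Ref.~\cite{BKN}. The
resulting formula matches their runs to $2.5\%$.

The merger side of the problem has since become much more accurate
\cite{HBR,Varma,Islam}. The surrogate of Ref.~\cite{Varma} has 95th-percentile
errors of $5\times10^{-4}$ in the final mass and $2\times10^{-3}$ in the final
spin. The connection to infinite separation is now made with orbit-averaged and
precession-averaged post-Newtonian (PN) equations~\cite{Gerosa,Reali,JM}. In those
equations radiation still acts only on the length of $\vec L$.

Radiation also tilts $\vec L$ away from the spins. Ryan~\cite{Ryan} found this
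drift for a test mass, at 1.5PN order relative to the leading radiation reaction,
and in that limit it is known to high order~\cite{SF}. For comparable masses the
torque on the orbit is known at 1.5PN~\cite{Kidder,GPV,BCD} and
2PN~\cite{Gergely,GK} order. A reaction torque also acts on the spins
themselves~\cite{WW,Maia}. Morras~\cite{Morras} recently averaged it at leading
order and found evidence for it in simulations. The flux of total angular momentum
is available at the next order~\cite{CPP}, but the tilts also depend on how the
loss is shared between the orbit and the spins. To our knowledge their evolution
has not been obtained beyond 2PN order for comparable masses.

Our main results are the following. First, we obtain the radiative evolution of
all the angles between $\vec L$, $\vec S_1$, and $\vec S_2$ through 2.5PN order,
together with the 3PN tail [Eqs.~(\ref{eq:R}) and
(\ref{eq:main})--(\ref{eq:Rx})]. The new terms are not small. Where typical
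simulations begin, they remove almost a third of the accumulated drift. Second, we
use this evolution to rewrite remnant formulas in terms of the spins at infinite
separation [Eqs.~(\ref{eq:ginf}) and (\ref{eq:tan})]. At second order in the spins,
the error from the drift falls from $O(v^3)$ in the standard procedure, or $O(v^5)$
with all previously known terms, to $O(v^7)$. The work is analytic. We perform no
simulations, and any merger fit to which the correction is applied keeps its own
calibration error.

We set $G=c=m_1+m_2=1$ and write $\nu=m_1m_2$, $\delta=m_1-m_2$,
$v=\omega^{1/3}$, and $x=v^2$, where $\omega$ is the orbital frequency. The spins
are $\vec S_A=m_A^2\vec\alpha_A$, and
\begin{equation}
\vec S=\vec S_1+\vec S_2,\qquad
\vec\Delta=\frac{\vec S_2}{m_2}-\frac{\vec S_1}{m_1},\qquad
\vec S_0=\frac{\vec S_1}{m_1}+\frac{\vec S_2}{m_2}.
\end{equation}
The subscripts $\|$ and $\perp$ refer to $\hL$. The radiated fraction of the mass
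is $\delta{\cal M}$ and the dimensionless remnant spin is $\alpha_{\rm rem}$. We
borrow two labels for equal-mass binaries from Ref.~\cite{LZ}. SP binaries have
$\vec S_1=\vec S_2$. HK binaries have $S_{1\|}=S_{2\|}$ and
$\vec S_{1\perp}=-\vec S_{2\perp}$. Symmetry preserves both families.

Section~\ref{sec:tech} derives the sum rule and lists the published results that
enter it. Section~\ref{sec:results} evaluates it for one spinning black hole (BH)
and for equal masses. Section~\ref{sec:model} extends the outcome to generic
binaries, and Sec.~\ref{sec:fits} applies it to remnant formulas.
Section~\ref{sec:discussion} considers convergence and spin distributions.

\section{Analytic techniques}\label{sec:tech}

\subsection{A sum rule for the tilt}

We use orbit-averaged canonical variables, obtained by removing the orbital phase
from the conservative Hamiltonian order by order. Then $\vec J=\vec L+\vec S$, and
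$L=|\vec L|$ is the action conjugate to the orbital phase. This is the averaged
form of the definition $\vec L=\vec J-\vec S$ favored in Ref.~\cite{LZ}. The
conservative motion preserves $J$, $L$, and hence
\begin{equation}\label{eq:I}
\I=J-L=S_\|+\frac{S_\perp^2}{2L}+O(S^3).
\end{equation}

Let $\phi$ be the azimuth of the orbit about $\vec J$, and let $\psi$ be the
azimuth of a spin measured from the line joining the BHs. The flow generated by
$J$ rotates the whole binary, so it advances $\phi$ at fixed $\psi$. The flow
generated by $L$ advances $\phi$ and reduces $\psi$ by the same amount. Thus $\I$
generates a shift of $\psi$ at fixed $\phi$.

Radiation reaction acts through the coupling of each symmetric trace-free (STF)
source moment $T$, of rank $l$, to its reaction field~\cite{Blanchet97,Maia}. For
any phase-space function $Q$,
\begin{equation}\label{eq:react}
\dot Q\big|_{\rm rad}=\sum_T(-1)^l\kappa_T\,\{Q,T\}\cdot T^{(2l+1)} .
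\end{equation}
The constants are those of the energy flux,
$\kappa_T=\frac15,\frac{16}{45},\frac1{189},\frac1{84}$ for
$T=I_{ij},J_{ij},I_{ijk},J_{ijk}$. The leading tail multiplies the dissipative
response at frequency $w>0$ by $1+2\pi w$, for every multipole~\cite{LRR}. Further
nonlinear corrections are of relative order $v^5$. A spin-independent reaction
force lies in the orbital plane and tilts nothing, so the only one of them that
could reach our order is the coupling of $I_{ij}$ to $\vec J$. That coupling
changes the phase of the wave but not its power.

Suppose that one BH spins, or that the masses are equal. At linear order in the
spins there is then a single precession frequency $\ve\omega$, and
$\dot\psi=-(1-\ve)\omega$. Each moment is a sum of spectral lines with phases
$m\phi-j\psi$ and frequencies
\begin{equation}
w_{mj}=[m+j(1-\ve)]\,\omega>0 .
\end{equation}
Lines with different $m$ are orthogonal as tensors. Lines with the same $m$ and
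different $j$ decouple after averaging over an orbit.

Taking $Q$ to be the Hamiltonian in Eq.~(\ref{eq:react}) gives
$\dot E=-\sum P_{mj}$, where $P_{mj}$ is the power in a line. For $Q=\I$ the
bracket is $-\partial_\psi T$ in place of $-\dot T$, and on a given line
$\partial_\psi T=-(j/w_{mj})\dot T$. Therefore
\begin{equation}\label{eq:balance}
\dot\I=\sum jN_{mj},\qquad N_{mj}=P_{mj}/w_{mj}.
\end{equation}
Balance laws of this kind are standard for the actions of a particle in
Kerr~\cite{Isoyama}. The advantage of the action $\I$ is that the carrier lines,
$j=0$, drop out. Lines with $|j|\ge2$ have amplitude $O(S^2)$ and contribute at
$O(S^4)$. To find $\dot\I$ at second order in the spins we need only the sidebands
$j=\pm1$ at first order.

At zeroth order $\dot L=-\G$, with $\G=\sum mN_{m0}$. The reaction preserves the
spin magnitudes and changes $S_\perp^2$ only at third order (see
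Sec.~\ref{sec:sym}). Differentiating Eq.~(\ref{eq:I}) and setting
$\beta=S_\perp/L$, we obtain the sum rule
\begin{equation}\label{eq:sum}
\frac{dS_\|}{d(1/L)}=-\frac12R\,S_\perp^2,\qquad
R=1-\frac{2}{\beta^2\G}\sum jN_{mj}.
\end{equation}

Consider a circular orbit that is rigidly tilted by $\beta$. The rotation moves
the fractions $\frac14\beta^2(l\pm m)(l\mp m+1)$ of a carrier into the sidebands
$j=\pm1$. They differ by $\frac12m\beta^2$, so each multipole cancels against its
own share of $\G$ in Eq.~(\ref{eq:sum}). Only departures from a rigid tilt matter.
A mass moment carries a fraction $O(x^{l-2})$ of $\G$, and its departure is of
relative order $x$. A current moment carries a fraction $O(x^{l-1})$, and its
departure is of order one. Both contribute $O(x^{l-1})$ to $R$. To find $R$ with
error $O(x^3)$, we need the quadrupoles at next-to-leading order and the octupoles
at leading order.

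\subsection{The orbit and its multipole moments}

We use the triad $(\hat n,\hat\lambda,\hat\ell)$, with $\hat n$ along the
separation and $\hat\ell$ normal to the instantaneous orbital plane in harmonic
coordinates. Aligned spin components produce no sidebands at linear order, so we
omit them here. Let BH 1 carry an in-plane spin with components $s_n=s\cos\psi$ and
$s_\lambda=s\sin\psi$, and put
\begin{equation}
y=m_2,\qquad \nu=y(1-y),\qquad \delta=1-2y,\qquad
\vec S=\vec s,\qquad \nu\vec\Delta=-y\,\vec s .
\end{equation}
Equations (3.11a), (3.12), and (3.14) of Ref.~\cite{MBBB} then read
\begin{gather}
\vec J=L\hat\ell+a\,s_n\hat n+b\,s_\lambda\hat\lambda,\qquad b=a(1-\ve),
\label{eq:J}\\
L=\frac\nu v\Big[1+\Big(\frac32+\frac\nu6\Big)x
+\Big(\frac{27}8-\frac{19\nu}8+\frac{\nu^2}{24}\Big)x^2\Big],\qquad
r=\frac1x\Big[1-\Big(1-\frac\nu3\Big)x\Big],\label{eq:L}\\
a=1+\tfrac12y^2x+\big(y^2+\tfrac13y^3+\tfrac1{24}y^4\big)x^2,\\
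\ve=\big(2y-\tfrac12y^2\big)x
+\big(3y-\tfrac{19}6y^2+\tfrac43y^3-\tfrac1{24}y^4\big)x^2 .
\end{gather}

We take the nonspinning moments from Ref.~\cite{LRR}. The spin-orbit moments were
derived in Ref.~\cite{BBF}, and we use their form for spins of constant magnitude
given in Sec.~III\,B of Ref.~\cite{BMB}. For circular orbits and in-plane spins,
with STF products understood, they are
\begin{subequations}\label{eq:moments}
\begin{align}
I_{ij}&=\nu r^2\big[A\,nn+B\,\lambda\lambda
+\omega(P_n\,n\ell+P_\lambda\,\lambda\ell)\big],\\
J_{ij}&=-\nu\delta r^3\omega\big[1+\tfrac{x}{28}(67-8\nu)\big]n\ell
+\nu r\big[Q_1\,nn+Q_2\,\lambda\lambda+Q_3\,n\lambda\big],\\
I_{ijk}&=\nu r^3\big[-\delta\,nnn
+\omega(O_n\,nn\ell+O_\lambda\,n\lambda\ell)\big],\\
J_{ijk}&=\nu r^2\big[(1-3\nu)r^2\omega\,nn\ell+2(S+\delta\Delta)\,nn\big],
\end{align}
\end{subequations}
where $A=1-\frac{x}{42}(1+39\nu)$, $B=\frac{11}{21}(1-3\nu)x$, and
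\begin{align}
P_n&=-\tfrac83(S_n+\delta\Delta_n)
-\tfrac{x}{21}\big[(101-23\nu)S_n+(75-32\nu)\delta\Delta_n\big],\nonumber\\
P_\lambda&=-\tfrac43(S_\lambda+\delta\Delta_\lambda)
-\tfrac{x}{21}\big[(158+58\nu)S_\lambda+(60-2\nu)\delta\Delta_\lambda\big],
\nonumber\\
Q_1&=-\tfrac32\Delta_n+\tfrac{x}{14}\big[-13\,\delta S_n+(8+67\nu)\Delta_n\big],
\nonumber\\
Q_2&=-\tfrac{x}{14}\big[11\,\delta S_n+(11-47\nu)\Delta_n\big],\nonumber\\
Q_3&=-\tfrac32\Delta_\lambda
+\tfrac{x}{28}\big[65\,\delta S_\lambda+(65-83\nu)\Delta_\lambda\big],\nonumber\\
O_n&=\tfrac32\big[3\,\delta S_n+(3-11\nu)\Delta_n\big],\qquad
O_\lambda=3\big[\delta S_\lambda+(1-3\nu)\Delta_\lambda\big].
\end{align}
Lower-case letters will denote these coefficients per unit spin, so that
$P_n=p_ns_n$, $Q_3=q_3s_\lambda$, and so on.

To read off the lines, we take the third axis along $\vec J$ and contract every
index with the null vector $(\cos\gamma,\sin\gamma,i)$. This removes all traces.
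With $\varphi=\gamma-\phi$ and $\beta=s/L$, Eq.~(\ref{eq:J}) gives, to first order
in $\beta$,
\begin{equation}\label{eq:subs}
n\to\cos\varphi+ia\beta\cos\psi,\qquad
\lambda\to\sin\varphi+ib\beta\sin\psi,\qquad
\ell\to i-\beta(a\cos\psi\cos\varphi+b\sin\psi\sin\varphi).
\end{equation}
A term $t_{mj}\cos(m\varphi+j\psi)$ in the contracted moment is one line. The norm
of an STF tensor then gives
\begin{equation}\label{eq:N}
N_{mj}=\kappa_T\,2^{l-1}\binom{2l}{l+m}^{-1}|t_{mj}|^2\,
w_{mj}^{2l+1}(1+2\pi w_{mj}).
\end{equation}
We drop static terms. We also drop lines with $m+j=0$, which are suppressed by
$\ve^{2l+1}$.

\section{Results}\label{sec:results}

\subsection{Results for one spinning black hole}

We normalize by the flux in the dominant carrier,
$\G_{22}=\frac{32}5\nu^2r^4(A-B)^2\omega^5(1+4\pi\omega)$, and define for each
moment
\begin{equation}
\rho[T]=\frac1{\G_{22}}\Big(\sum mN_{m0}-\frac2{\beta^2}\sum jN_{mj}\Big).
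\end{equation}
The carriers of $J_{ij}$ and $I_{ijk}$ add the fractions $\frac1{36}\delta^2x$ and
$\frac{1367}{1008}\delta^2x$ to $\G_{22}$. Hence
\begin{equation}\label{eq:Rsum}
R=\Big(1-\frac{155}{112}\delta^2x\Big)\sum_T\rho[T]+O(x^3).
\end{equation}

\emph{Mass quadrupole.} Equations~(\ref{eq:moments}) and (\ref{eq:subs}) give
\begin{equation}
I_{ij}\to\nu r^2(A-B)\big[\tfrac12\cos2\varphi+i\beta Z\cos(\varphi+\psi)\big],
\end{equation}
where
\begin{align}
Z&=a\Big(1+\frac{B\ve}{A-B}\Big)+\frac{L\omega\,(p_n-p_\lambda)}{2(A-B)}
\nonumber\\
&=1-\frac{y^2}6x+\Big(\frac{58}{21}y-\frac{583}{126}y^2+\frac{361}{126}y^3
-\frac{283}{504}y^4\Big)x^2 .\label{eq:Z}
\end{align}
In the second line we used $L\omega/(A-B)=\nu x[1+\frac x{21}(43-10\nu)]$ and
$\nu(p_n-p_\lambda)=-\frac43y^2+\frac x7(24y-12y^2-24y^3+7y^4)$. The sideband has
frequency $(2-\ve)\omega$, so
\begin{equation}\label{eq:rI2}
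\rho[I_{ij}]=1-Z^2\Big(1-\frac\ve2\Big)^5(1-2\pi\ve\omega).
\end{equation}

\emph{Current quadrupole.} With $C=\delta[1-\frac x{28}(31-6\nu)]$,
\begin{equation}
J_{ij}\to rL\big[-iC\cos\varphi+\tfrac32\beta U\cos\psi
+\tfrac12\beta V\cos(2\varphi-\psi)+O(\beta x)\cos(2\varphi+\psi)\big].
\end{equation}
The last term contributes $O(x^3)$ to $R$. The other two sidebands have
\begin{align}
U&=Ca+\frac\nu3(q_1+q_2)
=1-\frac32y+\Big(-\frac{31}{28}+\frac{27}{14}y-\frac87y^2+y^3\Big)x,\\
V&=C\,\frac{a+b}2+\frac\nu2(q_1-q_2+q_3)
=1-\frac y2+\Big(-\frac{31}{28}+\frac{19}{28}y-\frac{11}{28}y^2
+\frac{19}{56}y^3\Big)x,
\end{align}
and we find
\begin{equation}\label{eq:rJ2}
\rho[J_{ij}]=\frac x{36}\Big[1+\frac x{21}(128-34\nu)-2\pi\omega\Big]
\big[C^2-3U^2(1-\ve)^5+2V^2(1+\ve)^5\big].
\end{equation}

\emph{Mass octupole.} Here $\nu o_n=3y^2-\frac{15}2y^3$ and
$\nu o_\lambda=-3y^3$. Define
$X=\delta a-\frac13x\nu o_n=\delta+\frac x2(3y^3-y^2)$ and $X_\pm=X\pm xy^3$. Then
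\begin{gather}
I_{ijk}\to-\frac{\nu r^3}4\Big\{\delta(\cos3\varphi+3\cos\varphi)
+3i\beta\big[2X\cos\psi+X_-\cos(2\varphi+\psi)+X_+\cos(2\varphi-\psi)\big]\Big\},\\
\rho[I_{ijk}]=\frac{5x}{672}\Big[\frac{2734}{15}\delta^2-\frac{X^2}{10}(1-\ve)^7
-\frac{X_-^2}{12}(3-\ve)^7+\frac{X_+^2}{12}(1+\ve)^7\Big].\label{eq:rI3}
\end{gather}
The nonspinning 1PN correction to $I_{ijk}$ is not needed, because at this order
it is rigidly tilted and cancels.

\emph{Current octupole.} With $\mu=1-3\nu$,
\begin{gather}
J_{ijk}\to r^2L\Big\{\frac{i\mu}2\cos2\varphi
+\frac\beta4\big[(2y^2-5\mu)\cos(\varphi+\psi)
+(2y^2-\mu)\cos(3\varphi-\psi)\big]\Big\},\\
\rho[J_{ijk}]=\frac{5x^2}{21}\Big[\frac{\mu^2}3-\frac{(2y^2-5\mu)^2}{30}
+\frac{(2y^2-\mu)^2}2\Big].\label{eq:rJ3}
\end{gather}

Table~\ref{tab:rho} lists the expansions of the four contributions. Inserting
their sum in Eq.~(\ref{eq:Rsum}) gives
\begin{equation}\label{eq:R}
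\boxed{\,R(y)=xy\left[\frac{244-47y}{48}
+\frac{48092-140921y-20748y^2+26404y^3}{16128}\,x
+\frac{92-21y}{24}\,\pi x^{3/2}+O(x^2)\right]}
\end{equation}
where $y$ is the mass of the companion of the spinning BH. The three terms are of
1.5PN, 2.5PN, and 3PN order. The last two are new.

\begin{table}
\caption{Expansions of Eqs.~(\ref{eq:rI2}), (\ref{eq:rJ2}), (\ref{eq:rI3}), and
(\ref{eq:rJ3}). Each entry multiplies the factor at the head of its column.}
\label{tab:rho}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $xy/48$ & $x^2y/2016$ & $\pi x^{5/2}y/24$\\ \hline
$\rho[I_{ij}]$ & $240-44y$ & $3984-17464y+1888y^2+1578y^3$ & $96-24y$\\
$\rho[J_{ij}]$ & $4-3y$ & $3414-7324y+5476y^2-849y^3$ & $-4+3y$\\
$\rho[I_{ijk}]$ & $0$ & $12796-51649y+55780y^2-7332y^3$ & $0$\\
$\rho[J_{ijk}]$ & $0$ & $-640y+1920y^2-1024y^3$ & $0$\\ \hline
Sum & $244-47y$ & $20194-77077y+65064y^2-7627y^3$ & $92-21y$
\end{tabular}
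\end{ruledtabular}
\end{table}

\subsection{Results for equal masses}

When $\delta=0$ the two spins precess at the same rate, and
Eq.~(\ref{eq:balance}) applies with both of them present. By
Eqs.~(\ref{eq:moments}), the sidebands of $I_{ij}$ and $J_{ijk}$ then depend only
on $\vec S_\perp$, and those of $J_{ij}$ and $I_{ijk}$ only on
$\vec\Delta_\perp$. There is no interference term, and
\begin{equation}\label{eq:equal}
\frac{dS_\|}{d(1/L)}\bigg|_{\rm rad}
=-\frac12\big(R_SS_\perp^2+R_\Delta\Delta_\perp^2\big).
\end{equation}
A single spin has $\Delta_\perp^2=4S_\perp^2$. Table~\ref{tab:rho} at $y=\frac12$
therefore fixes both coefficients:
\begin{equation}\label{eq:RSD}
R_S=\frac{109}{48}x-\frac{16187}{16128}x^2+\frac{7\pi}4x^{5/2},\qquad
R_\Delta=\frac5{768}x+\frac{8119}{129024}x^2-\frac{5\pi}{384}x^{5/2}.
\end{equation}

For HK binaries $\hL$ is fixed by symmetry, so the whole effect is a torque on the
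spins. Using $\G=\frac25v^7(1-\frac{373}{84}v^2+4\pi v^3)$, we get
\begin{equation}\label{eq:HK}
\dot S_\|=-\frac{v^{11}}{48}\Delta_\perp^2
\Big(1+\frac{257}{120}v^2+2\pi v^3\Big).
\end{equation}
The first term agrees with Eq.~(32) of Ref.~\cite{Morras}. The other two are its
1PN and tail corrections.

\subsection{Particle limits}

For $y\to0$ the companion is a test mass in Kerr. On a polar orbit, its angular
momentum along the spin axis changes at the rate
$\dot L_z=L\dot S_\|/S=-\G RS/(2L)$. With
$\G=\frac{32}5\nu^2v^7(1-\frac{1247}{336}v^2+4\pi v^3)$, Eq.~(\ref{eq:R}) predicts
\begin{equation}
\dot L_z=-\frac{32}5\nu^2v^{10}S
\Big(\frac{61}{24}-\frac{2633}{224}v^2+\frac{145}{12}\pi v^3\Big).
\end{equation}
All three coefficients equal those obtained from the Teukolsky equation by Sago
and Fujita [Eq.~(33) of Ref.~\cite{SF}, at $e=Y=0$]. In the opposite limit,
$y\to1$, the spin is a test spin in Schwarzschild. Appendix~\ref{app:test}
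recovers the amplitude (\ref{eq:Z}) in that limit without using
Eqs.~(\ref{eq:moments}).

\section{Modeling generic precessing binaries}\label{sec:model}

\subsection{Symmetries and power counting}\label{sec:sym}

Equation~(\ref{eq:react}) preserves $|\vec S_A|$, so the reaction rotates each
spin relative to $\hL$. At each PN order the orbit-averaged rotation vector is a
polynomial in $\hL$, $\vec S_1$, and $\vec S_2$. Its coefficients may therefore be
computed for small spins, as we did above, and then used for any spins.

Through linear order, the available vectors are $\hL$, $S_{B\|}\hL$, $\vec S_B$,
and $\hL\times\vec S_B$. Time reversal flips all the angular momenta. A
conservative rotation vector is odd under this flip and a dissipative one is even,
which leaves only $\hL\times\vec S_B$. In a frame that follows $\hL$ we can thus
write
\begin{equation}\label{eq:main}
\frac{d\vec S_A}{d(1/L)}\bigg|_{\rm rad}
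=\frac12\big(\hL\times\vec W_A\big)\times\vec S_A ,
\end{equation}
with $\vec W_1=R(m_2)\vec S_1+R_\times\vec S_2+O(S^2)$. Setting $\vec S_2=0$ shows
that the first coefficient is the function (\ref{eq:R}).

The torque on the orbit contributes to $\vec W_A$ terms of order $v^3S^2$ (2PN)
and $v^5S^2$ (3PN), and terms cubic in the spins at 3.5PN order. The torque on the
spins has no $v^3S^2$ term, because one more power of spin costs a factor $v^3$
relative to its leading $v^2S$ term. Through 2.5PN order it remains to find
$R_\times$ and the 2PN term. The 2PN torque on the orbit was studied in
Refs.~\cite{Gergely,GK}, and Appendix~\ref{app:2PN} rederives it in our variables.

\subsection{The coupling between the two spins}

At leading order the torque on the spins, Eq.~(31) of Ref.~\cite{Morras},
contributes $\frac5{48}x(m_2^2\vec S_1-\nu\vec S_2)$ to $\vec W_1$. The remainder
comes from the motion of $\hL$ and is common to $\vec W_1$ and $\vec W_2$. By
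Eq.~(\ref{eq:R}) it equals
\begin{equation}
\frac{\nu x}{12}\Big[\Big(61+48\frac{m_2}{m_1}\Big)\vec S_1
+\Big(61+48\frac{m_1}{m_2}\Big)\vec S_2\Big].
\end{equation}
This reproduces the out-of-plane reaction force of Ref.~\cite{BCD}, and it fixes
the leading term of $R_\times$.

For equal masses, we add the $\hL$ components of Eq.~(\ref{eq:main}) for the two
spins and compare with Eq.~(\ref{eq:equal}). This gives
$R_\times=R_S-4R_\Delta$, including the new orders.

The equal-mass value turns out to be sufficient for every mass ratio. Two choices
of the $x^2$ and $x^{5/2}$ coefficients that agree at $\delta=0$ differ by a
multiple of $\delta$. Since $d(1/L)/dt=O(v^9)$, they differ in
$d\vec S_1/dt$ by $O(\delta\,v^{13})\,(\hL\times\vec S_2)\times\vec S_1$. Now
redefine
\begin{equation}
\vec S_1\to\vec S_1+f(v)\,\vec S_{2\perp}\times\vec S_1 .
\end{equation}
The conservative precession then adds
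$f(\Omega_2-\Omega_1)(\hL\times\vec S_2)\times\vec S_1$ to $d\vec S_1/dt$, where
the precession frequencies obey $\Omega_2-\Omega_1=\frac32\delta\,v^5[1+O(x)]$. A
function $f=O(v^8)$, bounded as $\delta\to0$, removes the difference. It displaces
the spins by $O(v^8)$ and leaves terms $O(v^{16}S^2,v^{14}S^3)$ in
$d\vec S_1/dt$. All of these are of orders that we neglect. The same argument
applies to $\vec S_2$. We may therefore use any extension of the equal-mass value
that is polynomial in the masses, and we choose to scale it by $4\nu$.

The radiative evolution of a generic binary is then Eq.~(\ref{eq:main}) with
\begin{align}
\vec W_1&=R(m_2)\,\vec S_1+R_\times\vec S_2
-\nu v^3\Big(\frac94S_{0\|}\vec S_0+\frac1{48}\Delta_\|\vec\Delta\Big)
+O(v^6S,\,v^5S^2),\label{eq:W}\\
R_\times&=\Big(\frac{239}{48}\nu+4m_1^2\Big)x
+4\nu\Big(-\frac{40493}{32256}x^2+\frac{173\pi}{96}x^{5/2}\Big),\label{eq:Rx}
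\end{align}
and $\vec W_2$ follows by exchanging the labels. These terms are to be added to
the conservative precession equations.

We have so far counted only radiation to infinity. Horizon absorption adds a
separate, known torque~\cite{Poisson,SF}. To linear order in the spin it is
$d\vec S_1/dt=-\frac45m_1^3m_2^2v^{12}(2S_{1\|}\hL+\vec S_{1\perp})$, with the
opposite torque on the orbit. It shortens $S_{1\|}$ by the fraction
$m_1^2m_2v^4/16$ and adds $-\frac14y(1-y)^2x^2$ to $R$. For equal masses at
$v=0.33$ these are relative changes of $10^{-4}$ and $1.5\times10^{-3}$, and we
leave them out below.

\section{Referring remnant fits to infinite separation}\label{sec:fits}

Let $F$ be a formula for $\delta{\cal M}$ or $\alpha_{\rm rem}^2$ whose arguments
are the spins at a reference velocity $v_0$. For a generic binary, one evolves the
spins to $v_0$ with Eq.~(\ref{eq:main}) included and then evaluates $F$. In two
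cases this can be done in closed form. Both involve the accumulated drift
$D=\frac12\int R\,d(1/L)$, integrated from infinite separation. Since
$d(1/L)=\nu^{-1}[1-\frac12(9+\nu)x+O(x^2)]\,dv$, Eq.~(\ref{eq:R}) gives
\begin{equation}\label{eq:D}
D_A(v)=\frac{v^3}{m_A}\left[\frac{244-47y}{288}
-\frac{320836+110849y-28140y^2-18508y^3}{161280}\,v^2
+\frac{92-21y}{288}\,\pi v^3+O(v^4)\right],
\end{equation}
with $y=1-m_A$. In the same way, Eq.~(\ref{eq:RSD}) gives
\begin{equation}\label{eq:DSD}
D_S=\frac{109}{72}v^3-\frac{185573}{40320}v^5+\frac{7\pi}{12}v^6,\qquad
D_\Delta=\frac5{1152}v^3+\frac{2117}{161280}v^5-\frac{5\pi}{1152}v^6 .
\end{equation}

\subsection{The spin expansion for any mass ratio}

The azimuths of the spins at a large separation are generally unknown, so we
average over them. The averaged formula at $v_0$ has the expansion
\begin{equation}\label{eq:F}
\bar F=F_0+\sum_Af_AS_{A\|}+\sum_{A,B}f_{AB}S_{A\|}S_{B\|}
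+\sum_Ag_AS_{A\perp}^2+O(S^3).
\end{equation}
Let the spins be given at $v_i<v_0$ with uniform azimuths. At linear order they
rotate about $\hL$, so $S_{A\|}$ and $S_{A\perp}$ are constant and the azimuths
remain uniform. At second order $\dot S_{A\|}$ has three parts: a conservative
term proportional to $\hL\cdot(\vec S_1\times\vec S_2)$, the $R_\times$ term
proportional to $\vec S_{1\perp}\cdot\vec S_{2\perp}$, and the $R$ term. The first
two average to zero, which leaves
\begin{equation}\label{eq:mean}
\langle S_{A\|}(v_0)\rangle
=S_{A\|}(v_i)-\big[D_A(v_0)-D_A(v_i)\big]S_{A\perp}^2+O(S^3).
\end{equation}
For unequal masses the tilts have limits as $v_i\to0$~\cite{Gerosa}. In terms of
those limits $\bar F$ keeps the form (\ref{eq:F}), with the same $F_0$, $f_A$, and
$f_{AB}$, and with
\begin{equation}\label{eq:ginf}
\boxed{\,g_A^\infty=g_A-f_A\,D_A(v_0)\,}
\end{equation}
The correction is fixed by the aligned-spin slopes $f_A$. It needs no further
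simulations.

The fit must measure its tilts from $\hL$. If it uses another axis, whose orbit
average is $\hL+\sum\sigma_A\vec S_{A\perp}$, then $D_A$ is replaced by
$D_A-\sigma_A$. For the harmonic-coordinate normal $\hat\ell$, Eq.~(\ref{eq:J})
gives $\sigma=(2-a-b)/(2L)$. An axis defined from the waveform, as in the
surrogates, requires its own $\sigma_A$.

\subsection{Spins of any magnitude}

For one spin and for SP binaries, $S$ is constant, so the relation
$J^2=L^2+2LS_\|+S^2$ shows that the conservative motion preserves $S_\|$. For HK
binaries the same follows from $S_\|=\I$. In all three families the tilt $\theta$
of the individual spins changes only through Eq.~(\ref{eq:main}). For example, SP
binaries obey
\begin{equation}
\frac{d\theta}{dv}=\sin\theta\Big(S\frac{dD_S}{dv}-\frac92S^2v^3\cos\theta\Big).
\end{equation}
Replacing $\cos\theta$ by its value at infinity changes the integral by $O(v^7)$.
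Integrating in each family, we find that the tilt to be inserted in $F$ is given
by
\begin{equation}\label{eq:tan}
\boxed{\,\tan\frac{\theta(v_0)}2=e^{\Lambda}\tan\frac{\theta_\infty}2\,}\qquad
\Lambda=\begin{cases}
S_1D_1-\frac{109}{384}(S_1/m_1)^2v_0^4\cos\theta_\infty,&\text{one spin},\\[2pt]
S\,D_S-\frac98S^2v_0^4\cos\theta_\infty,&\text{SP},\\[2pt]
8S_1D_\Delta,&\text{HK}.
\end{cases}
\end{equation}
The functions $D$ are evaluated at $v_0$, and the error in $\Lambda$ is
$O(Sv_0^7,S^2v_0^6)$.

These are the three precessing families used to calibrate the formula of
Ref.~\cite{LZ}. On the SP family its azimuth-averaged form is
\begin{equation}
\delta{\cal M}=\delta{\cal M}_{\rm hu}(S_\|)+e_1'S_\perp^2+\cdots,\qquad
\alpha_{\rm rem}^2=A_{\rm hu}^2(S_\|)+a_1'S_\perp^2+\cdots,
\end{equation}
with $e_1'=0.0356\pm0.0025$ and $a_1'=0.8401\pm0.0061$. The aligned-spin functions
$\delta{\cal M}_{\rm hu}$ and $A_{\rm hu}^2$ quoted there have slopes $0.0539$ and
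$0.842$ at $S_\|=0$. The coefficients at infinite separation are therefore
\begin{equation}
e_1^{\prime\,\infty}=e_1'-0.0539\,D_S(v_0),\qquad
a_1^{\prime\,\infty}=a_1'-0.842\,D_S(v_0).
\end{equation}
The coefficients of $\Delta_\perp^2$ shift in the same way with $D_\Delta$, which
is negligible in practice.

The runs of Ref.~\cite{LZ} start at different separations, so a full refit should
apply Eq.~(\ref{eq:tan}) to each one. To estimate the outcome we use the
$\theta=90^\circ$ runs, where only the $e_1'$ and $a_1'$ spin terms survive. Their
tabulated initial data have $L=0.910$, which corresponds to $v_0=0.330$ by
Eq.~(\ref{eq:L}). Term by term,
\begin{equation}\label{eq:num}
D_S=0.0544-0.0180+0.0024=0.0388 .
\end{equation}
This gives $e_1^{\prime\,\infty}\approx0.034$ and
$a_1^{\prime\,\infty}\approx0.81$. The second shift is five times the fit error.

Spins of $\alpha=0.8$ that lie in the orbital plane at infinity have tilted by
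$0.9^\circ$ when such a simulation begins. This is less than the $2^\circ$
variation seen in Ref.~\cite{LZ}, but it is systematic. It lowers
$\alpha_{\rm rem}$ by about $3\times10^{-3}$ and $\delta{\cal M}$ by about
$3\times10^{-4}$. The 2PN term vanishes for this configuration, so the earlier
results would give only the first number in Eq.~(\ref{eq:num}).

\section{Discussion}\label{sec:discussion}

One can gauge the truncation error by changing the expansion parameter. In terms
of $u=\nu/L$, which equals $v$ at leading order,
$D_S=1.514u^3+2.399u^5+1.833u^6$. At $L=0.910$ the leading terms of the two
expansions are $0.054$ and $0.031$, so the leading order alone barely determines
the correction. With the new terms the two values are $0.039$ and $0.036$. This
suggests an uncertainty of about $10\%$, although it is not an error bound.

Hofmann, Barausse, and Rezzolla~\cite{HBR} reduced a bias in their final-spin
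formula by multiplying $\tan(\theta/2)$ by a fitted constant slightly larger than
one. Equation~(\ref{eq:tan}) shows that radiation reaction produces a map of the
same form and sign, and it supplies the dependence on spin, mass ratio, and
reference frequency. Their constant also absorbs effects of the plunge, which we
do not compute.

The cubic polynomial in Eq.~(\ref{eq:R}) decreases on $0\le y\le1$, and so does
the leading coefficient. The truncated series therefore satisfies
$R\ge xy(4.10-5.41x)$, which is positive throughout the inspiral. At second order
in the spins, the mean drift is toward antialignment for every mass ratio. One
consequence concerns the effective spin $\chi_{\rm eff}=S_{0\|}$, a constant of
the usual 2PN equations~\cite{Racine}. For a population that is isotropic at large
separation, Eq.~(\ref{eq:mean}) gives
\begin{equation}
\langle\chi_{\rm eff}\rangle=-\frac23\sum_Am_A^3\alpha_A^2D_A(v)+O(S^3)<0 .
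\end{equation}
A small bias of this sign was found in the PN integrations of Ref.~\cite{LNZC}.

\section{Conclusion}\label{sec:conclusion}

We have derived the radiative drift of the spin tilts of quasicircular BHBs at
2.5PN order, together with its 3PN tail, for arbitrary masses and spins. The
result agrees with Kerr perturbation theory at both new orders, and with the known
force and torque at leading order. It replaces the constant tilt assumed in the
formula of Ref.~\cite{LZ} by Eq.~(\ref{eq:tan}), and it corrects the spin
expansion at other mass ratios through Eq.~(\ref{eq:ginf}). For large in-plane
spins the correction exceeds the error of present merger models.

The first missing terms in the drift are a 3PN term cubic in the spins and a 3.5PN
term quadratic in the spins. The second follows from Eq.~(\ref{eq:sum}) and the
higher-order moments of Ref.~\cite{BMB}. Equation~(\ref{eq:HK}) could be tested
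directly with simulations of the HK family, where the direction of $\vec L$ is
unambiguous.

\appendix

\section{The 2PN term}\label{app:2PN}

Two torques on the orbit contribute at this order. The first is the Newtonian
quadrupole reaction on an orbit perturbed by the spin-spin Hamiltonian
$\nu[3(\hat n\cdot\vec S_0)^2-S_0^2]/(2r^3)$. Take $\hat e_3$ along the mean $\hL$
at $\phi=0$ and $\hat e_1$ along $\vec S_{0\perp}$. The latitude $\zeta$ of
$\hat n$ obeys
\begin{equation}
\frac{d^2\zeta}{d\phi^2}+\zeta=\eta\cos\phi,\qquad \eta=-3x^2S_{0\|}S_{0\perp}.
\end{equation}
The solution with the chosen mean normal is
$\zeta=\frac\eta2\phi\sin\phi+\frac\eta4\cos\phi$. The oscillating part of
$I_{31}+iI_{32}=\nu r^2\zeta e^{i\phi}$ and its fifth time derivative are
\begin{equation}
\nu r^2\,\frac\eta8(1-2i\phi)e^{2i\phi},\qquad
(2i\omega)^5\nu r^2\,\frac\eta8(-4-2i\phi)e^{2i\phi}.
\end{equation}
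The terms linear in $\phi$ describe the precession of the mean plane. A circular
orbit with normal $\hat e_3-c\,\hat e_1$ would give
$\frac12\nu r^2c\,e^{2i\phi}$. Hence $I_{ij}$ has $c=\eta/4$ and $I_{ij}^{(5)}$ has
$c=-\eta$. The averaged torque $-\frac25\epsilon_{ijk}I_{jp}I_{kp}^{(5)}$ is $-\G$
times the mean of the two normals. Its transverse part is
$-\frac38\eta\,\G\,\hat e_1=\frac98\G x^2S_{0\|}\vec S_{0\perp}$.

The second torque comes from $J_{ij}=-\frac32\nu r\,\Delta^{\langle i}n^{j\rangle}$.
In Eq.~(\ref{eq:react}) take $Q=\vec k\cdot\vec L$ with $\vec k\perp\hL$. This
generator displaces $\hat n$ by $-k_\lambda\hat\ell$. Using
$\Delta^{\langle i}\lambda^{j\rangle}\Delta^{\langle i}\ell^{j\rangle}
=\frac16\Delta_\lambda\Delta_\|$, we get
\begin{equation}
\dot Q=\frac{16}{45}\cdot\frac94\,\nu^2r^2\omega^5\,
\frac{\Delta_\|\langle k_\lambda\Delta_\lambda\rangle}6
=\frac{\G x^2}{96}\,\Delta_\|\,\vec k\cdot\vec\Delta_\perp .
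\end{equation}
A transverse torque $\vec\tau$ on the orbit adds $-2L^2\vec\tau/\G$ to each
$\vec W_A$. The two torques give the third term of Eq.~(\ref{eq:W}).

\section{The test-spin limit}\label{app:test}

For $y=1$ we use Schwarzschild coordinates, with $r=1/x$ and $f=1-2x$. In this
limit $\ve=1-\sqrt{1-3x}$ and $a=\sqrt{f/(1-3x)}$, and the latitude of the
particle is $as_n/L$. The amplitude of a line is the coupling of the particle to
the regular vacuum perturbation $h_{\mu\nu}$ of the same frequency,
\begin{equation}
\frac12\int\big(m_1u^\mu u^\nu h_{\mu\nu}
+S^{\rho\mu}u^\nu\nabla_\rho h_{\mu\nu}\big)\,d\tau .
\end{equation}
The even-parity harmonic with $l=2$ and $m=1$ vanishes on the equator, so only its
derivative in latitude enters. We work in Regge--Wheeler gauge~\cite{RW}, with
metric functions $H=H_0=H_2$, $H_1$, and $K$. Dividing by the amplitude of a
rigidly tilted geodesic gives
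\begin{equation}
Z=\frac{\big[(1-3x)H+i\sqrt{x(1-3x)}\,H_1\big]_{w=(2-\ve)\omega}}
{\sqrt{f(1-3x)}\,\big[H+xK/f\big]_{w=2\omega}} .
\end{equation}
Through 1PN order the vacuum equations are solved by
\begin{equation}
H=r^2\Big(f-\frac{11}{42}w^2r^2\Big),\qquad
K=r^2\Big(1-\frac2{21}w^2r^2\Big),\qquad
iH_1=wr^3\Big(\frac23+\frac x3-\frac{w^2r^2}{14}\Big).
\end{equation}
The 2PN term of $H$ cancels in the ratio, and
\begin{equation}
Z=\frac{1-\frac{33}7x+\frac{164}{21}x^2}{1-\frac{191}{42}x+\frac{1111}{168}x^2}
=1-\frac x6+\frac{221}{504}x^2+O(x^3).
\end{equation}
This agrees with Eq.~(\ref{eq:Z}) at $y=1$.

\end{document}
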